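# Two-coloured graph complexes and the Lie algebra of the hyperelliptic mapping class group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Completing the hyperelliptic mapping class group relative to the symplectic group produces a pronilpotent Lie algebra, the counterpart of Hain's Torelli Lie algebra. For all large genera $g$ we give a finite presentation of it and prove that it is Koszul in weights at most $g/4$, for surfaces with one boundary component or none. With one boundary component, we also prove that its Johnson homomorphism is injective in that range, compute its symplectic character, and determine the stable cohomology ring of the braid groups with symplectic coefficients. The main tool is a vanishing theorem for a complex of graphs with edges of two colours.

**Contents.** 1. Introduction · 2. Two-coloured graphs · 3. Graph cohomology and its $\mathfrak{sp}$-character · 4. Proof of the vanishing theorem · 5. Proofs of Theorems 1.1–1.3 · 6. Closed surfaces · 7. Computations · Appendix

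## 1. Introduction

Let $\Sigma$ be the double cover of a disc branched over $2g+1$ points, a surface of genus $g$ with one boundary component. Its hyperelliptic mapping class group is the braid group $B_{2g+1}$. This group acts on $V=H_1(\Sigma;\mathbb Q)$ with Zariski dense image in $\mathrm{Sp}=\mathrm{Sp}(V)$ [AC]. Its completion relative to this action is an extension
$$1\longrightarrow \mathcal U\longrightarrow \mathcal G\longrightarrow \mathrm{Sp}\longrightarrow 1$$
with $\mathcal U$ prounipotent. Let $\mathfrak u$ be the graded Lie algebra of the lower central series of $\mathcal U$, and call its grading the *weight*. Define $\mathfrak v$ in the same way from the hyperelliptic mapping class group $\Delta_g$ of the closed surface. We consider three problems:

- **(P1)** find presentations of $\mathfrak u$ and $\mathfrak v$;
- **(P2)** decide whether they are stably Koszul, and find the character of $\mathfrak u$;
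- **(P3)** decide whether the Johnson homomorphism of $\mathfrak u$ is stably injective.

For the full mapping class group the presentation is due to Hain [H1]. Garoufalidis and Getzler [GG] computed the character, assuming Koszulness. Their idea was to describe the quadratic dual by graphs through invariant theory, count the connected graphs, and return to the Lie algebra by a plethystic logarithm. Stable Koszulness was proved in [KRW, FNW], and the stable kernel of the Johnson homomorphism was determined in [NW].

Less is known in the hyperelliptic case. Watanabe [Wa] treats genus two, and Luo and Watanabe [LW] use the lowest weight of the hyperelliptic Johnson homomorphism. We know of no earlier presentation for $g\ge3$, and no earlier answer to (P2) or (P3). We solve the three problems for large $g$ by carrying out the idea of [GG] with a new graph complex.

### 1.1. The Johnson homomorphism

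Write $\langle\lambda\rangle$ for the irreducible $\mathrm{Sp}$-module indexed by a partition $\lambda$. For a symplectic subspace $W\subset V$, let $\omega_W\in\Lambda^2W$ be its symplectic element, and put $\omega=\omega_V$. Let $\mathfrak h=\bigoplus_{k>0}\mathfrak h(k)$ consist of the positive degree derivations of the free Lie algebra on $V$ that kill $\omega$. Then
$$\mathfrak h(2)=\mathrm{Sym}^2(\Lambda^2V)/\Lambda^4V=\langle0\rangle+\langle1^2\rangle+\langle2^2\rangle .$$
The first two summands form $\omega\cdot\Lambda^2V$. Let $\mathfrak n\subset\mathfrak h$ be the subalgebra generated by $\mathfrak h(2)$, with $\mathfrak h(2w)$ placed in weight $w$.

The group $\mathcal G$ acts on the Malcev completion of $\pi_1\Sigma$. The full twist is central and acts on $V$ by $-1$, so only even degrees of $\mathfrak h$ occur. We obtain the *Johnson homomorphism*
$$\mathfrak u\longrightarrow\mathfrak h^{\rm ev}=\bigoplus_w\mathfrak h(2w).$$

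A curve around $2h+1$ branch points lifts to a separating curve, which cuts off a subspace $W$ of genus $h$. The twist about the lift belongs to $B_{2g+1}$, and its image in $\mathfrak h(2)$ is a fixed nonzero multiple of $\omega_W^2$ [Mo]. The elements $(a\wedge b)^2$ span $\mathfrak h(2)$, so the image of $\mathfrak u$ is $\mathfrak n$.

### 1.2. Cohomology with symplectic coefficients

Consider the graded algebra
$$\mathsf A=H^\bullet(B_{2g+1};\mathcal O(\mathrm{Sp}))=\bigoplus_\lambda H^\bullet(B_{2g+1};\langle\lambda\rangle)\otimes\langle\lambda\rangle .$$
We use the notation of [GG] for symmetric functions, and write $\lambda'$ for the transpose of $\lambda$. Define $a_\lambda(t)$ and $\Psi(t)$ by
$$\sum_\lambda a_\lambda(t)s_{\lambda'}=\mathrm{Exp}\Big(t^{-1}\mathrm{Log}\Big(t+\sum_{j\ge0}h_{2j}t^j\Big)-1-h_2\Big),\qquad \Psi(t)=\sum_\lambda a_\lambda(t)s_{\langle\lambda\rangle}.\tag{1}$$
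We rely on the following results.

**(S)** For each $k$ and all large $g$, the character of $\mathsf A^k$ is the coefficient of $(-t)^k$ in $\Psi$. The stable multiplicities were computed by Bergström, Diaconu, Petersen and Westerland [BDPW]. Miller, Patzt, Petersen and Randal-Williams [MPPRW] proved that the stable range is independent of $\lambda$.

**(H)** The natural algebra map $H^\bullet(\mathrm{Lie}\,\mathcal U)\to\mathsf A$ is bijective in degree 1 and injective in degree 2. Moreover, $\mathrm{Lie}\,\mathcal U$ has a natural mixed Hodge structure, compatible with its action on the Malcev Lie algebra of $\pi_1\Sigma$. The analogous statements hold for $\Delta_g$, compatibly with $B_{2g+1}\to\Delta_g$ [H1, H2].

By (S), for large $g$ the surjection $H_1(\mathrm{Lie}\,\mathcal U)\to\mathfrak h(2)$ is bijective. This abelianization is therefore pure, and the Hodge weight filtration is the lower central series, reindexed. The same holds for the quotient attached to $\Delta_g$. We may thus replace the two pronilpotent Lie algebras in (H) by $\mathfrak u$ and $\mathfrak v$.

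### 1.3. Statement of the results

A graded Lie algebra is *Koszul in weights $\le N$* if its cohomology in each weight $w\le N$ is concentrated in degree $w$. The first theorem is algebraic and uses neither (S) nor (H).

**Theorem 1.1.** *The Lie algebra $\mathfrak n$ is Koszul in weights $\le g/4$. For $w\le g/4$, the character of $H^w(\mathfrak n)_w$ is the coefficient of $(-t)^w$ in $\Psi$.*

**Theorem 1.2.** *There is a constant $g_0$ such that the following hold for $g\ge g_0$.*

*(a) The Lie algebra $\mathfrak u$ is the free Lie algebra on $\mathfrak h(2)$ modulo the relations*
$$[\omega_W^2,\omega_{W'}^2]=0\qquad\text{for symplectic subspaces with } W\subset W'\text{ or }W\perp W'.$$

*(b) In weights $\le g/4$, it is Koszul and its Johnson homomorphism is injective.*

*(c) In weights $\le g/4$, we have $\sum_w \mathrm{ch}(\mathfrak u_w)\,t^w=-\mathrm{Log}\,\Psi(t)$.*

**Theorem 1.3.** *Fix $k$. For all large $g$, the algebra $\mathsf A$ agrees in degrees $\le k$ with the quadratic dual of $\mathfrak u$. In particular, it is stably generated in degree one and Koszul.*

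**Theorem 1.4.** *For $g\ge g_0$, the Lie algebra $\mathfrak v$ is the quotient of $\mathfrak u$ by the ideal generated by $\omega\cdot\Lambda^2V$. It is Koszul in weights $\le g/4$, and*
$$\mathfrak v=\mathbb L(\langle2^2\rangle)\big/\big(\langle4,3,1\rangle+\langle3,2^2,1\rangle+\langle3,2,1\rangle+\langle2,1^2\rangle\big).$$

The two presentations hold in all weights. We make no claim about the Johnson homomorphism of $\mathfrak v$.

The existence of some quadratic presentation can also be deduced from (S), (H) and the purity results of [BDPW]. The strategy of bounding graph cohomology from both sides comes from [KRW, FNW], and the use of loop order to prove injectivity comes from [NW]. Finding relations from commuting twists goes back to [H1, Sa]. The new ingredients are the complex of Section 2 and Theorem 2.2.

## 2. Two-coloured graphs

### 2.1. Admissible graphs

All coefficients are rational. A complex is *nonpositive* if its cohomology vanishes in positive degrees.

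Let $U=U_r\oplus U_b$ be a finite-dimensional vector space. We consider finite graphs whose edges and legs are red or black. Red legs are decorated linearly by $U_r$, and black legs by $U_b$. Edges and legs have degree $1$, and vertices have degree $-2$.

The edges and legs are ordered, and reordering them multiplies the graph by the sign of the permutation. Thus two parallel edges of one colour give zero. The differential $\delta$ is the sum, over the non-loop edges, of moving the edge to the first place and contracting it.

For a vertex $x$, put
$$\tau_x=(\text{black loop at }x)-(\text{red loop at }x).$$
Call $x$ *black* if it meets a black leg or a black non-loop edge. A graph is *admissible* if

1. each vertex has valence at least three;
2. each vertex has an even number of black half-edges, legs included;
3. loops occur only in the combination $\tau_x$, and only at black vertices $x$.

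Admissible graphs span a subcomplex. Indeed, a new loop arises only from a red edge parallel to a black edge, and the two contractions then add up to $\pm\tau$. A black vertex has at least two black half-edges outside loops, and at most one of them leads to any given vertex. So it stays black under contraction.

Let $F_\ell(U)$ be the complex of connected admissible graphs of first Betti number, or *loop order*, $\ell$.

**Lemma 2.1.** *The cohomology of $F_0(U)$ is concentrated in degree one.*

*Proof.* A tree with coloured legs has exactly one admissible colouring if its number of black legs is even, and none otherwise. So $F_0(U)$ is a summand of the ordinary complex of trees. By Koszulness of the Lie operad, the cohomology of that complex is carried by trivalent trees. These have degree one. ∎

**Theorem 2.2.** *For $\ell\ge1$, the complex $F_\ell(U)$ is nonpositive.*

The proof occupies Section 4.

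### 2.2. The algebra $\mathcal C$

Take $U_r=0$ and $U_b=V$. Let $\mathcal C$ be spanned by the admissible graphs that have a black vertex in each component. The product is disjoint union. Give $\mathcal C$ the differential $\delta+\kappa$, where $\kappa$ cuts a black edge or black loop into two legs decorated by $\omega$. Cutting preserves admissibility, and $(\delta+\kappa)^2=0$ because edges are odd.

A connected graph with $n$ legs and loop order $\ell$ has *weight* $w=n/2+\ell-1$. We have $w\ge1$ and $n\le4w$. The differential preserves the total weight, and $\mathcal C$ is a free algebra in the sense of the Appendix.

Forests span a subalgebra $\mathcal C_0$. Recall that $\mathfrak h$ is the space of trivalent trees with legs in $V$, modulo the antisymmetry and IHX relations, and that its bracket glues two legs [K1]; see [NW] for the version with odd edges. In a tree with an even number of legs, the black edges are exactly those whose cutting leaves two such trees. Hence the cohomology of the indecomposables of $\mathcal C_0$ is the Lie coalgebra dual to $\mathfrak h^{\rm ev}$.

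## 3. Graph cohomology and its $\mathfrak{sp}$-character

Let $\mathrm{Arn}(m)$ be the cohomology algebra of the pure braid group. It is generated by classes $a_{ij}=a_{ji}$ of degree one, subject to Arnold's relations
$$a_{ij}a_{jk}+a_{jk}a_{ki}+a_{ki}a_{ij}=0.$$
We set $a_{ii}=0$.

**Proposition 3.1.** *For $w\le g/4$, the cohomology of $\mathcal C$ in weight $w$ is concentrated in degree $w$. Its character is the coefficient of $(-t)^w$ in $\Psi$.*

*Proof.* As in [GG], we study $(\mathcal C\otimes V^{\otimes S})^{\rm Sp}$ for finite sets $S$. In weight $w$ it suffices to take $|S|\le4w$. There are then at most $8w\le2g$ tensor factors $V$, so perfect matchings form a basis of the invariant tensors.

Draw two matched legs as a *dashed edge*. It is unoriented and has degree two. Regard an element of $S$ matched with a leg as a label on that vertex. Call a matched pair inside $S$ a *strut*. We twist by the sign representation of the symmetric group of $S$, so that labels commute. The operator $\kappa$ turns a black edge into a dashed edge, and $\tau$ into a dashed loop $e$.

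*Step 1.* Let $\mathcal K(S)$ be the subcomplex of graphs with no black or dashed edge between distinct vertices. We claim that the quotient is acyclic.

Filter it by the number of vertices, leaving the differential $\kappa$. Fix the total number of black and dashed edges between each pair of distinct vertices. Admissibility does not depend on which of these edges are dashed. A pair with total $m\ge1$ contributes the acyclic tensor factor
$$(\text{black})(\text{dashed})^{m-1}\longmapsto(\text{dashed})^m .$$
Taking coinvariants under permutations of the vertices is exact, which proves the claim.

*Step 2.* An element of $\mathcal K(S)$ is a red graph whose vertices carry monomials $x_Te^j\tau^\epsilon$. Here $T\subset S$ is the set of labels at the vertex, $|T|$ is even, and the monomial $\tau$ alone is excluded. Monomials multiply under contraction, and $\kappa\tau=e$.

This algebra of monomials maps quasi-isomorphically onto
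$$R=\mathbb Q\,1\oplus\mathbb Q\,e\oplus\bigoplus_{T\neq\emptyset}\mathbb Q\,x_T,\qquad e^2=e\,x_T=0,$$
by killing $\tau$. The class $e$ survives precisely because of condition 3.

We count a strut as an isolated vertex carrying $x_{\{a,b\}}$. The only nontrivial monomial that cannot sit on an isolated vertex is then $e$. The missing one-vertex graph would split off the complex of connected graphs as a direct summand.

Consider uncoloured graphs with $m$ distinguished vertices meeting all components, and with all other vertices at least trivalent. Kontsevich's lemma [K2, LV] says that their complex maps quasi-isomorphically onto $\mathrm{Arn}(m)$. The map kills every graph that has an undistinguished vertex.

Filter $\mathcal K(S)$ by the number of vertices with a nontrivial monomial, and apply this lemma. We obtain a quasi-isomorphism $\mathcal K(S)\to\mathcal K'(S)$. The target consists of red graphs modulo Arnold's relations, with all vertices decorated by the augmentation ideal of $R$, and with no isolated $e$. Its connected part is the Harrison complex of $R$ [SW], with the class $e$ removed.

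*Step 3.* Give $e$ grade $1$ and $x_T$ grade $|T|/2$. Then $R$ is the multilinear version of the fibre product
$$\mathrm{Sym}^{\rm even}(X)\times_{\mathbb Q}\mathbb Q[e]/(e^2),$$
where $X$ is a vector space. Veronese subalgebras of polynomial rings are Koszul, and so are fibre products of Koszul algebras [PP, Ch. 3]. Hence the Harrison homology in grade $j$ is carried by trees with $j$ vertices.

A tree with $m$ vertices and total grade $j$ has degree $2j-m-1$ and weight $j-1$. These agree when $m=j$, which proves the first assertion.

The character of $R$ is $t+\sum_jh_{2j}t^j$. So the connected graphs have Euler characteristic
$$t^{-1}\mathrm{Log}\Big(t+\sum_jh_{2j}t^j\Big)-1.$$
Passing from $V^{\otimes S}$ to its traceless quotient removes the struts, that is, subtracts $h_2$. Applying $\mathrm{Exp}$ gives (1). The sign twist accounts for the transpose. ∎

The proof also gives the following.

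**Corollary 3.2.** *In this range, $H(\mathcal K(S))$ embeds in the span of those graphs in $\mathcal K'(S)$ whose decorations are all of the form $x_{\{a,b\}}$ or $e$.*

Indeed, in each weight these graphs form the term of lowest degree of $\mathcal K'(S)$.

## 4. Proof of the vanishing theorem

We compare coloured graphs with one root to uncoloured graphs with two roots. The two roots model a point of the surface and its image under the hyperelliptic involution.

### 4.1. Rooted graphs

A *root* is an additional vertex of degree zero, with no condition on its valence or parity. Every component must contain a root. Contracting an edge at a root produces a root, and an edge between two roots is never contracted. Gluing along the roots makes each of the following a differential graded algebra.

- $\mathcal D$ and $\mathcal P$ consist of uncoloured graphs without loops, with one and two roots respectively. Legs are decorated by $U$, and the other vertices are at least trivalent. Write $\eta$ for the edge joining the two roots. Embed $\mathcal D$ in $\mathcal P$ by leaving the second root isolated.
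- $\mathcal B$ consists of coloured graphs with one root that are admissible at the other vertices. The root may carry $\tau$ even if it is not black.
- $\mathcal Z\subset\mathcal B$ is the subalgebra in which the root carries $\tau$ only if it is black.
- $\mathcal Y$ is the quotient of $\mathcal B$ by the graphs whose root is black or carries $\tau$.

These algebras are graded by $(\ell,n)$, where $n$ counts legs and $\ell$ is the loop order after identifying the roots. The algebras $\mathcal D,\mathcal P,\mathcal B,\mathcal Y$ are free. Graphs with a black root form a differential ideal of $\mathcal B$, with quotient $\Lambda[\tau]\otimes\mathcal Y$. In particular, $\mathcal B/\mathcal Z=\tau\mathcal Y$.

Define $\phi:\mathcal P\to\mathcal B$ as follows. Sum over all colourings of the edges that satisfy condition 2 away from the roots. Insert a sign $-1$ for each black half-edge at the second root, and identify the roots.

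Colourings of a graph correspond bijectively to colourings of a contraction of it. The parity condition makes the signs agree when an edge at the second root is contracted. So $\phi$ is a map of differential algebras, and $\phi(\eta)=-\tau$. We obtain a commutative square
$$\begin{array}{ccc}\mathcal P&\longrightarrow&\Lambda[\eta]\otimes\mathcal D\\ \downarrow&&\downarrow\\ \mathcal B&\longrightarrow&\Lambda[\tau]\otimes\mathcal Y\end{array}\tag{2}$$
whose top arrow identifies the roots.

**Lemma 4.1.** *The algebras $\mathcal D$ and $\mathcal Z$ have cohomology $\mathbb Q\oplus U[-1]$, and $\phi:\mathcal D\to\mathcal Z$ is a quasi-isomorphism. So is the inclusion*
$$\mathcal D\otimes(\mathbb Q\oplus U[-1]\oplus\mathbb Q\eta)\subset\mathcal P,$$
*where $U[-1]$ stands for a single leg at the second root.*

*Proof.* We use the cancellation of [K2, LV]. A root of valence at least two can be turned into an ordinary vertex joined to a new root by one edge. This is inverse to contracting the edge at a univalent root. In $\mathcal Z$, parity determines the colour of the new edge, and the condition on $\tau$ at the root becomes exactly condition 3.

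So graphs whose root has valence at least two cancel against graphs whose root is univalent and joined to an ordinary vertex. For $\mathcal P$, apply this at the second root. The graphs that remain are the ones listed. ∎

### 4.2. Indecomposables

Write $Q$ for the complex of indecomposables. The edge $\eta$, the loop $\tau$ and the single legs at a root span direct summands. Every other indecomposable remains connected when the roots are removed.

Filter these by the number $k$ of edges at the roots. Contracting such an edge increases $k$. Regard the root edges as legs, decorated by symbols $\xi_1,\xi_2$ in $\mathcal P$ and by $\xi_r,\xi_b$ in $\mathcal B$. The graded piece of $Q\mathcal B$ in loop order $\ell$ is then the part of
$$F_{\ell-k+1}(U\oplus\langle\xi_r,\xi_b\rangle)$$
of degree $k$ in these symbols. The same description holds for $Q\mathcal P$ and $Q\mathcal D$, with uncoloured graphs. The map $\phi$ corresponds to $\xi_1=\xi_r+\xi_b$ and $\xi_2=\xi_r-\xi_b$.

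We let $U$ vary. By taking multilinear parts, a vanishing statement for the pieces $k=1$ for all $U$ is equivalent to the same statement for all graphs with at least one leg.

The next lemma is known; compare [Wi, CGP, FNW].

**Lemma 4.2.** *For $\ell\ge1$, the complex of connected uncoloured graphs of loop order $\ell$, without loops and with at least one leg, is nonpositive.*

*Proof.* By Lemma 4.1, the part of $\mathcal D$ of loop order zero is quasi-isomorphic to $\mathcal D$. So $Q\mathcal D$ is acyclic in loop order $\ell$. By induction and the case of trees, its subcomplex $k\ge2$ has cohomology in degrees $\le1$. Hence the quotient $k=1$ is nonpositive. ∎

Let $K_{\mathcal P}$ and $K_{\mathcal B}$ be the kernels of the surjections $Q\mathcal P\to Q\mathcal D$ and $Q\mathcal B\to Q\mathcal Y$ given by (2). Put
$$N=\mathrm{cone}(Q\mathcal P\to Q\mathcal B),\qquad M=\mathrm{cone}(K_{\mathcal P}\to K_{\mathcal B}).$$
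A subscript on $N$ or $M$ denotes loop order.

**Lemma 4.3.** *Suppose that Theorem 2.2 holds for graphs with legs in loop orders $1,\dots,\ell$. Then $M_\ell$ is nonpositive.*

*Proof.* The summands $\eta$ and $\tau$ cancel. The map is onto on single legs, which have degree one.

For the remaining graphs, use the basis $\xi_r,\xi_b$ on both sides. Each kernel is spanned by the graphs with at least one $\xi_b$. Filter by $k$. For $k\le\ell$, both graded pieces are nonpositive, by the hypothesis and Lemma 4.2.

For $k=\ell+1$, both consist of trees. The map is the projection onto the summand with an even number of black legs. Cohomology lies in degree one and the map is onto there, so this cone is nonpositive too. ∎

**Lemma 4.4.** *If $N_j$ and $M_j$ are nonpositive for all $j<\ell$, then $N_\ell$ is nonpositive.*

*Proof.* Factor $\phi$ as a free extension $\mathcal P\to\mathcal B'$ followed by a quasi-isomorphism $\mathcal B'\to\mathcal B$. Let $J'\subset J$ be the kernels of the maps from $\mathcal P$ to $\Lambda[\eta]\otimes\mathcal D$ and to $\mathcal D$. Put $\mathcal E=\mathcal B'/J\mathcal B'$. Square (2) gives an algebra map $\rho:\mathcal E\to\mathcal Y$.

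By Lemma 4.1, the map of $\mathcal D$-modules
$$\mathcal B'/\mathcal D\longrightarrow\mathcal B/\mathcal Z=\tau\mathcal Y$$
is a quasi-isomorphism. Its source has a filtration with successive quotients
$$J'\mathcal B',\qquad J\mathcal B'/J'\mathcal B'=\eta\mathcal E,\qquad \mathcal E/\mathcal D .$$
By (2), the map kills the first term and sends $\eta x$ to $-\tau\rho(x)$. Since its cone is acyclic, we get an exact triangle
$$J'\mathcal B'[1]\longrightarrow\mathcal E/\mathcal D\longrightarrow\tau\cdot\mathrm{cone}(\rho).\tag{3}$$
The factor $\tau$ raises both degree and loop order by one.

Choose a free extension $\mathcal D\to\mathcal D'$ with $H(\mathcal D')=\mathbb Q$, and write $\widetilde X=X\otimes_{\mathcal D}\mathcal D'$. Then
$$\widetilde{\mathcal E}\simeq\mathcal B'\otimes_{\mathcal P}\mathbb Q,\qquad Q\widetilde{\mathcal E}\simeq N,\qquad \mathrm{cone}(Q\widetilde\rho)[-1]\simeq M .$$

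Apply this functor to (3). The middle term becomes quasi-isomorphic to the augmentation ideal of $\widetilde{\mathcal E}$. By the hypothesis and Lemma A.1(ii), the right term becomes nonpositive in loop orders $\le\ell$.

For the left term, Lemma 4.1 gives $\widetilde{J'}\simeq U[-1]$. Filter $\mathcal B'$ by the total of $\ell+n$ over the generators adjoined to $\mathcal P$. The left term then has associated graded
$$\widetilde{J'}[1]\otimes(\mathcal B'\otimes_{\mathcal P}\mathbb Q)\simeq U\otimes\widetilde{\mathcal E}.$$
Here $U$ has degree zero, loop order zero and one leg.

Induction on the number of legs now shows that $\widetilde{\mathcal E}$ is nonpositive in loop orders $\le\ell$. By Lemma A.1(i), so is $N$. ∎

### 4.3. The induction

*Proof of Theorem 2.2.* We show by induction on $\ell\geq0$ that $N_\ell$ and $M_\ell$ are nonpositive and that, if $\ell\ge1$, the theorem holds in loop order $\ell$ for graphs with legs.

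Lemma 4.4 gives the assertion about $N_\ell$. So $Q\mathcal P\to Q\mathcal B$ is onto on cohomology in positive degrees, in loop order $\ell$.

Suppose that $\ell\ge1$. By induction and Lemma 2.1, the subcomplex $k\ge2$ of $Q\mathcal B$ has cohomology in degrees $\le1$. Hence the projection to the piece $k=1$ is also onto on cohomology in positive degrees. The composite of these two surjections factors through the piece $k=1$ of $Q\mathcal P$, which is nonpositive by Lemma 4.2. This proves the theorem for graphs with legs.

Lemma 4.3 now gives the assertion about $M_\ell$, completing the induction.

It remains to treat graphs without legs, for which $\ell\ge2$. Let $\alpha$ attach a red leg at a vertex $x$, summed over $x$ with coefficient $\mathrm{val}(x)-2$. These coefficients add under contraction, so $\alpha$ is a chain map of degree one.

Let $\beta$ delete the red leg, or give zero if its vertex is trivalent. In the trivalent case, the other two edges at that vertex have the same colour, and their contractions cancel once the leg is deleted. So $\beta$ is a chain map.

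Since $\beta\alpha=2\ell-2$, the map $\alpha$ is injective on cohomology. The result follows from the case of one leg. ∎

## 5. Proofs of Theorems 1.1–1.3

### 5.1. Koszulness

*Proof of Theorem 1.1.* We work in weights $\le g/4$. Filter $Q\mathcal C$ by loop order, so that the graded differential is $\delta$. The graded pieces are summands of the complexes $F_\ell(V)$. By Lemma 2.1 and Theorem 2.2, we have $H^{>1}(Q\mathcal C)=0$, and
$$H^1(Q\mathcal C_0)\longrightarrow H^1(Q\mathcal C)\tag{4}$$
is onto.

On the other hand, $H(Q\mathcal C)$ is computed by the Harrison complex of $\mathcal C$. By Proposition 3.1, a word of $j$ cohomology classes of total weight $w$ contributes in degree $w-j+1\ge1$. So $H(Q\mathcal C)$ is concentrated in degree one.

The minimal model of $\mathcal C$ is therefore, in our range, the cochain algebra of a graded Lie algebra $\mathfrak g$. By Proposition 3.1, $\mathfrak g$ is Koszul, hence generated in weight one, and its cohomology has the stated character.

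By (4), $\mathfrak g$ embeds in $\mathfrak h^{\rm ev}$. The coefficient of $-t$ in $\Psi$ is the character of $\mathfrak h(2)$, so $\mathfrak g_1=\mathfrak h(2)$. Thus $\mathfrak g=\mathfrak n$. ∎

### 5.2. Commuting twists

Call a family of symplectic subspaces *laminar* if any two members are nested or orthogonal. The corresponding elements $\omega_W^2$ commute in $\mathfrak h$. Indeed, up to the action of $\mathrm{Sp}$, any two of them come from disjoint separating curves on $\Sigma$.

**Proposition 5.1.** *For $g\ge4k$, the subspace $H_k(\mathfrak n)_k\subset\Lambda^k\mathfrak h(2)$ is spanned by the elements*
$$\omega_{W_1}^2\wedge\dots\wedge\omega_{W_k}^2\tag{5}$$
*for laminar families. It suffices to use families contained in a subspace of genus $4k$.*

*Proof.* Put $m=4k$ and choose pairwise orthogonal symplectic planes $V_1,\dots,V_m$. Let $\langle\ ,\ \rangle_i$ be the symplectic form composed with orthogonal projection onto $V_i$.

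Define an algebra map $\psi:\mathcal C\to\mathrm{Arn}(m)$ as follows. It kills a graph unless the graph has no black edges, no loops, and exactly two legs $v_x,v'_x$ at each vertex $x$. On such a graph its value is
$$\sum_{c:\,\mathrm{Vert}\to\{1,\dots,m\}}\ \prod_x\varepsilon\langle v_x,v'_x\rangle_{c(x)}\prod_{\text{edges }xy}a_{c(x)c(y)},$$
for a fixed sign $\varepsilon$.

We check that $\psi$ kills boundaries. Cutting a loop contributes nothing, because by condition 3 its vertex has other black half-edges. Two types of graph remain.

- There are no black edges, and exactly one vertex has no legs. The contractions at that vertex sum to zero by Arnold's relations, as in Kontsevich's lemma.
- There is exactly one black edge, and each of its ends has one leg. Cutting it forces the ends to have the same index. It then gives the same term as contracting it, up to a universal sign and one extra factor $\varepsilon$. We choose $\varepsilon$ so that the two cancel. If a red edge is parallel to the black one, all terms vanish, since $\psi(\tau)=0$ and $a_{ii}=0$.

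Next we show that $\psi$ kills no nonzero $\mathrm{Sp}$-submodule of $H^k(\mathcal C)_k$. On $\mathcal K(S)$, the map $\psi\otimes1$ factors through $\mathcal K'(S)$. So it suffices to prove injectivity on the span described in Corollary 3.2.

An element of this span has components $z_{\mu,p}$, indexed by a matching $\mu$ of $S$ and the number $p$ of vertices decorated by $e$. If $\mu$ has $s$ pairs, then $z_{\mu,p}\in\mathrm{Arn}^k(s+p)$. It is symmetric in the last $p$ indices, and each of these occurs in each of its monomials. Note that $s,p\le2k$.

Fix $\mu$, and project the two tensor factors in its $i$th pair onto $V_i\otimes V_i$. This kills all other matchings. Take the largest $p$ with $z_{\mu,p}\ne0$. The algebra $\mathrm{Arn}(m)$ splits according to the set of indices occurring in a monomial. The part of the image involving all of $s+1,\dots,s+p$ is a nonzero multiple of $z_{\mu,p}$. This proves injectivity.

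Dually, $H_k(\mathfrak n)_k$ is generated under $\mathrm{Sp}$ by the image of $\mathrm{Arn}^k(m)^*$. In degree one, the class $t_{ij}$ dual to $a_{ij}$ maps to a fixed nonzero multiple of $\omega_{V_i}\omega_{V_j}$.

The homology of the pure braid group is spanned by the tori
$$\bigwedge_I\ \sum_{i<j\in I}t_{ij},$$
where $I$ runs over a family of pairwise nested or disjoint subsets [Si]. For $V_I=\bigoplus_{i\in I}V_i$, we have
$$2\sum_{i<j\in I}\omega_{V_i}\omega_{V_j}=\omega_{V_I}^2-\sum_{i\in I}\omega_{V_i}^2 .$$
Expanding the wedge gives elements of the form (5). ∎

Not every laminar family comes from disjoint curves in the disc, since there may be too few branch points. The next lemma removes this difficulty. Let $\mathcal T\subset B_{2g+1}$ be the kernel of the action on $V$.

**Lemma 5.2.** *For $g$ large in terms of $k$, the $\mathrm{Sp}$-span of the image of $H_k(\mathcal T)\to\Lambda^k\mathfrak h(2)$ contains $H_k(\mathfrak n)_k$.*

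*Proof.* Take a family as in Proposition 5.1, with distinct members. Suppose first that the genus of each $W_j$, and of $V$, exceeds by at least $k$ the total genus of the maximal members properly contained in it.

We can then draw disjoint curves with the same nesting, the $j$th surrounding $\dim W_j+1$ branch points. The twists about their lifts commute and lie in $\mathcal T$. By Witt's theorem, an $\mathrm{Sp}$-translate of the resulting torus is a nonzero multiple of (5).

In general, choose symplectic subspaces $E_{j,a}$ of genus $k$, for $1\le j\le k$ and $1\le a\le2k+1$, orthogonal to one another and to all the $W_i$. Given subsets $A_j\subset\{1,\dots,2k+1\}$, replace each $W_i$ by
$$W_i\oplus\bigoplus_{W_j\subset W_i}\ \bigoplus_{a\in A_j}E_{j,a}.$$
If all the $A_j$ are nonempty, the first case applies.

The element (5) is a polynomial of degree at most $2k$ in the indicator function of each $A_j$. Its alternating sum over all subsets $A_j$ therefore vanishes. Applying this for each $j$ in turn expresses the value at the empty sets through values at nonempty sets. ∎

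*Proof of Theorems 1.2 and 1.3.* Fix $k$ and take $g$ large. We have $\mathsf A^1=\mathfrak h(2)^*$. Restriction to $\mathcal T$, followed by evaluation at $1\in\mathrm{Sp}$, is an algebra map $\mathsf A\to H^\bullet(\mathcal T)$.

The kernel of the product $\Lambda^k\mathsf A^1\to\mathsf A^k$ is thus an $\mathrm{Sp}$-module that annihilates the image of $H_k(\mathcal T)$. By Lemma 5.2, it annihilates $H_k(\mathfrak n)_k$. So the image of the product maps onto $H^k(\mathfrak n)_k$.

By (S) and Theorem 1.1, the spaces $\mathsf A^k$ and $H^k(\mathfrak n)_k$ have the same finite dimension. They are therefore the same quotient of $\Lambda^k\mathfrak h(2)^*$.

Choose $g_0$ so that this holds for $k\le2$. By (H), $H^2(\mathfrak u)$ embeds in $\mathsf A^2$, so it is spanned by cup products and equals $\mathsf A^2$. Thus $\mathfrak u$ is quadratic, with relations $H_2(\mathfrak n)_2$. Proposition 5.1 gives (a).

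By Theorem 1.1, $\mathfrak n$ has the same presentation in weights $\le g/4$. So $\mathfrak u\to\mathfrak n$ is bijective in that range, which gives (b) and Theorem 1.3.

Finally, the Euler characteristic of the Chevalley–Eilenberg complex gives
$$\mathrm{Exp}\Big(-\sum_w\mathrm{ch}(\mathfrak u_w)t^w\Big)=\Psi(t)$$
in the same range. This is (c). ∎

## 6. Closed surfaces

*Proof of Theorem 1.4.* Define $\mathsf A_\Delta$ like $\mathsf A$, using $\Delta_g$. The image of $B_{2g+1}$ in $\Delta_g$ is the stabilizer of a Weierstrass point, which has finite index. The kernel is generated by the boundary twist, which is central and nonzero in $H_1(B_{2g+1};\mathbb Q)$.

The Leray–Hirsch theorem and the transfer therefore give an equivariant, $\mathsf A_\Delta$-linear retraction
$$\mathrm{tr}:\mathsf A\longrightarrow\mathsf A_\Delta$$
of the restriction map. By (H), the maps $H_i(\mathfrak u)\to H_i(\mathfrak v)$ are onto for $i=1,2$. The five-term exact sequence then shows that the kernel of $\mathfrak u\to\mathfrak v$ is generated in weight one.

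On the closed surface, a curve cutting off $W$ also cuts off $W^\perp$. So this kernel contains
$$\omega_{W^\perp}^2-\omega_W^2=\omega\cdot(\omega-2\omega_W).$$
These elements span $\omega\cdot\Lambda^2V$. The summand $\langle2^2\rangle$ survives, since the second Johnson homomorphism of the closed surface detects it [Mo, H1]. This proves the first assertion. The relations are computed in Section 7.

For Koszulness, note that $\omega^2$ is central in $\mathfrak h$. So $\mathfrak n=\mathbb Q\omega^2\times\mathfrak n'$, where $\mathfrak n'$ is generated by $\langle2^2\rangle+\langle1^2\rangle$. By Theorem 1.1, $\mathfrak n'$ is Koszul in weights $\le g/4$. Let $I\subset\mathfrak n'$ be the ideal generated by $\langle1^2\rangle$. Then $\mathfrak v\to\mathfrak n'/I$ is bijective in those weights.

We claim that $I$ is a free Lie algebra. By [H1], the graded Lie algebra of the disc-pushing subgroup is an ideal in the Johnson image of the full mapping class group, and that image contains $\mathfrak n$. This ideal is a central extension of the surface Lie algebra $\mathfrak p$ by $\mathbb Q\omega^2$, and it contains $\omega\cdot\Lambda^2V$. Hence $I$ embeds in the free Lie algebra $[\mathfrak p,\mathfrak p]$, and the claim follows.

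Next, $\mathfrak v\to\mathfrak n'/I$ lifts to $\mathfrak n'/[I,I]$. A relation of $\mathfrak v$ is the projection to $\Lambda^2\langle2^2\rangle$ of a relation of $\mathfrak u$, that is, of a functional on $\mathsf A^2$. Compose this functional with the projector onto $\mathsf A^2_\Delta$ given by $\mathrm{tr}$.

The new relation has the same component in $\Lambda^2\langle2^2\rangle$. It has no component in $\langle2^2\rangle\otimes\langle1^2\rangle$, because $\mathrm{tr}$ is $\mathsf A_\Delta$-linear and kills $\langle1^2\rangle\subset\mathsf A^1$. So the original relation holds in $\mathfrak n'$ modulo $[I,I]$, as required.

Now pull back the extension $\mathfrak n'\to\mathfrak n'/I$ to $\mathfrak v$. Its Hochschild–Serre spectral sequence has two rows, since $I$ is free. The only differential is cap product with the class of the extension by $I/[I,I]$, and the lift shows that this class is zero.

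Thus $H_\bullet(\mathfrak v)$ is a quotient of $H_\bullet(\mathfrak n')$ in weights $\le g/4$, and $\mathfrak v$ is Koszul there. ∎

## 7. Computations

The argument of $\mathrm{Exp}$ in (1) begins
$$-t\,(1+s_2+s_{22})+t^2(s_2+s_{31}+s_{22}+s_{321})+\cdots .$$
The Newell–Littlewood rule gives the following decomposition; see also [Sa]:
$$\Lambda^2\langle2^2\rangle=\langle4,3,1\rangle+\langle3,2^2,1\rangle+\langle4,2\rangle+\langle3,2,1\rangle+\langle3,1^3\rangle+\langle2^3\rangle+\langle3,1\rangle+\langle2,1^2\rangle+\langle2\rangle .$$
From these and Theorem 1.2 we obtain the first three rows of the table.

| Module | Decomposition |
|---|---|
| $\mathfrak u_1$ | $\langle2^2\rangle+\langle1^2\rangle+\langle0\rangle$ |
| relations of $\mathfrak u$ | $\langle4,3,1\rangle+\langle3,2^2,1\rangle+\langle3^2\rangle+2\langle3,2,1\rangle+\langle2^2,1^2\rangle+2\langle2^2\rangle+2\langle2,1^2\rangle+2\langle1^2\rangle$ |
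| $\mathfrak u_2$ | $\langle4,2\rangle+\langle3,1^3\rangle+\langle2^3\rangle+2\langle3,1\rangle+\langle2,1^2\rangle+2\langle2\rangle$ |
| $\mathfrak v_2$ | $\langle4,2\rangle+\langle3,1^3\rangle+\langle2^3\rangle+\langle3,1\rangle+\langle2\rangle$ |

The relations of $\mathfrak v$ form a quotient of the second row and a submodule of $\Lambda^2\langle2^2\rangle$. So only the four summands listed in Theorem 1.4 can occur.

The first three of these are absent from $\mathfrak u_2$, so they are relations. The summand $\langle2,1^2\rangle$ occurs once in $\mathfrak u_2$. It lies in $I$, because $\Lambda^2\langle1^2\rangle=\langle2,1^2\rangle+\langle2\rangle$ embeds in that free Lie algebra. So it is a relation too.

This completes the proof of Theorem 1.4 and gives the last row. As a check, that row coincides with the degree four entry in the table of [GG] for the Torelli Lie algebra.

## Appendix. Free differential algebras

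Our differential graded commutative algebras have an auxiliary grading by $\mathbb N$ or $\mathbb N^2$, preserved by the differential. Each auxiliary piece is finite-dimensional, and the piece of auxiliary degree zero is $\mathbb Q$. Cohomological degrees may be negative.

Such an algebra $R$ is *free* if it is free as a graded commutative algebra. A *free extension* adjoins free generators. The complex $QR$ of indecomposables of a free algebra is quasi-isomorphic to its Harrison complex, so $Q$ preserves quasi-isomorphisms between free algebras. Every map factors as a free extension followed by a quasi-isomorphism. The minimal model of a free algebra $R$ is generated by $H(QR)$.

**Lemma A.1.** *Let $f:R\to R'$ be a map of free algebras. The following hold in any downward closed set of auxiliary degrees.*

*(i) $R$ is nonpositive if and only if $QR$ is.*

*(ii) If $QR$ and $\mathrm{cone}(Qf)[-1]$ are nonpositive, then so is $\mathrm{cone}(f)[-1]$.*

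*Proof.* Filter by powers of the augmentation ideal $R_+$. The filtration is finite in each auxiliary degree, and its graded cohomology is $\mathrm{Sym}\,H(QR)$. This gives one direction of (i).

For the other direction, induct on the auxiliary degree. The complex $R_+^2$ is nonpositive by the inductive hypothesis. Since $R_+$ is nonpositive, so is $R_+/R_+^2$.

In (ii), the spaces $H(QR)$ and $H(QR')$ vanish in positive degrees, and the map between them is onto in degree zero. Both properties pass to their symmetric algebras. So the associated graded of $\mathrm{cone}(f)[-1]$ is nonpositive. ∎
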